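\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newcommand\pv[1]{\ensuremath{\mathsf{#1}}}
\newcommand\Lo[1]{\ensuremath{\mathscr L\mathsf{#1}}}
\newcommand\malcev{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\newcommand\Rad{\operatorname{Rad}}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}

\begin{document}

\title[Mal'cev operators that preserve locality]{The nil-closed Mal'cev
operators that preserve the locality of a pseudovariety of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pv Z\subseteq\Lo G$ be a pseudovariety of semigroups closed under
nilpotent extensions. It is proved that $\pv Z\malcev(\_)$ preserves locality
if and only if $\pv Z$ is $\pv K\vee\pv H$, $\pv D\vee\pv H$ or $\Lo H$ for a
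Fitting pseudovariety of groups $\pv H$. This answers questions of Steinberg
and of Costa and Escada. Along the way, the formula
$g(\pv Z\malcev\pv V)=\pv Z\malcev g\pv V$ is established for these three
families, with $\pv H$ arbitrary, whenever $\pv V$ contains the semilattices.
\end{abstract}

\keywords{Local pseudovarieties; Mal'cev products; Fitting pseudovarieties;
semigroupoids; semidirect products}
\subjclass[2020]{Primary 20M07, 20M35}
\maketitle

\section{Introduction}

A pseudovariety of semigroups $\pv V$ gives rise to two pseudovarieties of
semigroupoids. Its global $g\pv V$ consists of the divisors of members of
$\pv V$, while $\ell\pv V$ consists of the semigroupoids all of whose local
semigroups lie in $\pv V$. One calls $\pv V$ \emph{local} when
$g\pv V=\ell\pv V$. There is a parallel notion for monoids and categories.
Locality is what reduces many questions on semidirect products to questions on
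semigroups~\cite{Ti,RS}.

We use the customary symbols $\pv I$, $\pv G$, $\pv N$ and $\pv{Sl}$ for the
pseudovarieties of trivial semigroups, groups, nilpotent semigroups and
semilattices. In the members of $\pv K$ (of $\pv D$) the idempotents are left
(right) zeros, and in those of $\pv{DS}$ the regular $\mathcal D$-classes are
subsemigroups. For a pseudovariety of groups $\pv H$, the members of $\Lo H$
are the semigroups whose local monoids are in $\pv H$. One says that $\pv H$
is \emph{Fitting} if it contains every finite group that is the product of two
normal subgroups from $\pv H$.

The locality of $\pv{DS}=\Lo G\malcev\pv{Sl}$ is due to Jones and
Trotter~\cite{JT}, and that of $\Lo I\malcev\pv{Sl}$ to Almeida~\cite{Al96}.
For a local pseudovariety of monoids $\pv V$, Steinberg~\cite{St10} showed
that $\Lo H\malcev\pv V$ is local in two situations: when $\pv H$ is Fitting
and $\pv V\nsubseteq\pv{DS}$, and when $\pv H$ is nontrivial and
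extension-closed. His proof follows \cite[Section~6]{St04}, where he had
established locality for a one-sided version of $\Lo G\malcev\pv V$. He asked
whether the restriction on $\pv V$ can be dropped for every Fitting $\pv H$.

Costa and Escada~\cite{CE} settled the case $\pv H=\pv I$, by proving that
$\pv K\malcev\pv V$, $\pv D\malcev\pv V$ and $\Lo I\malcev\pv V$ are local for
every local monoidal $\pv V$. They later used this in their study of the
bideterministic product~\cite{CE2}. For
$\pv Z\in\{\pv K\vee\pv G,\pv D\vee\pv G,\pv N\vee\pv G\}$ they obtained the
locality of $\pv Z\malcev\pv V$ when $\pv V\nsubseteq\pv{DS}$, and left open
what happens in the interval $[\pv{Sl},\pv{DS}]$. There,
$(\pv N\vee\pv G)\malcev\pv{Sl}$ is local by a theorem of
Ka\v dourek~\cite{Ka}, but $\pv N\malcev\pv{Sl}$ is not~\cite{Kn}, and neither
is the analogue for Abelian groups~\cite{Ka}.

We answer these questions by a classification (Theorem~\ref{t:main}). Call a
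subpseudovariety of $\Lo G$ \emph{nil-closed} if it is closed under nilpotent
extensions. All the left factors mentioned so far are of this kind. For
nil-closed $\pv Z$, the operator $\pv Z\malcev(\_)$ preserves locality exactly
when
\[
\pv Z\in\{\pv K\vee\pv H,\ \pv D\vee\pv H,\ \Lo H\}
\quad\text{for some Fitting pseudovariety }\pv H .
\]
Thus Steinberg's question has a positive answer, and his Fitting hypothesis is
necessary. The question of Costa and Escada has a positive answer for
$\pv K\vee\pv G$ and $\pv D\vee\pv G$, and a negative one for
$\pv N\vee\pv G$. In the positive results $\pv V$ need only contain
$\pv{Sl}$; it need not be monoidal.

The main step is the formula $g(\pv Z\malcev\pv V)=\pv Z\malcev g\pv V$ for
the three families above (Theorem~\ref{t:global}). It requires neither that
$\pv V$ be local nor that $\pv H$ be Fitting. If $\pv H$ is not
extension-closed, one cannot proceed through a chain of extensions by
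$\pv H$, as is done in~\cite{St10}. We use induction on the content and left
basic factorizations, as in~\cite{Al96,CE}. The new ingredient is an automaton
which performs one extension by $\pv H$ on the words of full content, without
adding another on the words of smaller content. The locality of $\pv{DS}$ is
not used.

The results are collected in Section~\ref{s:main}. The longer proofs occupy
Sections~\ref{s:global} and~\ref{s:examples} and the appendix.

\section{Preliminaries}

Our general references are~\cite{Al94,RS}. Alphabets and graphs are finite, and
so are semigroups and semigroupoids, except for free ones and their
subsemigroups. The empty semigroup belongs to every pseudovariety. The set of
letters of a word $u$ is its \emph{content} $c(u)$, and $s^\omega$ is the
idempotent power of $s$.

A \emph{$\pv V$-homomorphism} is a homomorphism $\mu\colon A^+\to M$ with
$M\in\pv V$. We extend it to $A^*$ by sending the empty word to a new identity
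$1$. A map $\alpha$ \emph{determines} a map $\beta$ if $\alpha(u)=\alpha(v)$
implies $\beta(u)=\beta(v)$. The direct product of finitely many
$\pv V$-homomorphisms is a $\pv V$-homomorphism determining each of them.

A semigroup lies in $\pv Z\malcev\pv V$ if and only if it has a relational
morphism to a member of $\pv V$ under which the preimages of idempotents lie in
$\pv Z$. So a homomorphism $\nu\colon A^+\to S$ has its image in
$\pv Z\malcev\pv V$ if and only if there is a $\pv V$-homomorphism $\mu$ with
\begin{equation}\label{e:malcev}
\nu(\mu^{-1}(f))\in\pv Z\quad\text{for every idempotent }f .
\end{equation}
This condition is inherited by every homomorphism that determines $\mu$. It
gives the familiar inclusion
$\pv X\malcev(\pv Z\malcev\pv V)\subseteq(\pv X\malcev\pv Z)\malcev\pv V$.

Let $\Gamma$ be a graph with edge set $A$. The nonempty paths, which we also
regard as words over $A$, form the free semigroupoid $\Gamma^+$. A \emph{loop}
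is a nonempty closed path. A \emph{presentation} of a semigroupoid $C$ is a
morphism $\varphi\colon\Gamma^+\to C$ that is the identity on vertices and is
onto on arrows. Empty paths are sent to adjoined local identities. A
homomorphism $\nu\colon A^+\to S$ \emph{computes} $\varphi$ if coterminal paths
with the same image under $\nu$ have the same image under $\varphi$. For any
presentation $\varphi$ of $C$, the definition of division says that
$C\in g\pv W$ if and only if some $\pv W$-homomorphism computes $\varphi$.

\begin{defi}
The \emph{fibres} of a pair $(\varphi,\mu)$, where $\mu\colon A^+\to M$, are
the semigroups
\[
\{\varphi(u)\mid u\text{ is a loop at }c\text{ and }\mu(u)=f\},
\]
where $c$ is a vertex and $f\in M$ is idempotent. We write
$C\in\pv Z\malcev g\pv V$ if, for some presentation $\varphi$ of $C$ and some
$\pv V$-homomorphism $\mu$, all fibres of $(\varphi,\mu)$ lie in $\pv Z$.
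\end{defi}

\begin{lema}\label{l:easy}
Let $\varphi$ be any presentation of a semigroupoid in
$g(\pv Z\malcev\pv V)$. Then, for some $\pv V$-homomorphism $\mu$, the fibres
of $(\varphi,\mu)$ lie in $\pv Z$.
\end{lema}

\begin{proof}
Let $\nu$ be a $(\pv Z\malcev\pv V)$-homomorphism computing $\varphi$, and take
$\mu$ as in~\eqref{e:malcev}. Every fibre divides some $\nu(\mu^{-1}(f))$.
\end{proof}

We need the following form of the standard lifting of subgroups.

\begin{lema}\label{l:lift}
Let $T\subseteq S\times M$ be a relational morphism under which the preimages
of idempotents lie in $\Lo H$, and let $G$ be a subgroup of $S$. There are an
idempotent $\varepsilon\in T$ lying over the identity of $G$, and a normal
subgroup $N\in\pv H$ of $G$, with the following properties. The set
$\widetilde G=\varepsilon T\varepsilon\cap(G\times M)$ is a group, and
$(g,m),(g',m)\in\widetilde G$ implies $Ng=Ng'$.
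\end{lema}

\begin{proof}
Take $\varepsilon$ in the minimal ideal of $P=T\cap(G\times M)$. Then
$\widetilde G=\varepsilon P\varepsilon$ is a group projecting onto $G$. Let $N$
be the image in $G$ of the kernel of $\widetilde G\to M$. It is normal in $G$,
and it is contained in the preimage of an idempotent, so $N\in\pv H$.
\end{proof}

\section{Nil-closed pseudovarieties}

\begin{defi}
A pseudovariety $\pv Z\subseteq\Lo G$ is \emph{nil-closed} if it contains every
semigroup $S$ having an ideal $I\in\pv Z$ with $S/I$ nilpotent.
\end{defi}

The members of $\Lo G$ are the nilpotent extensions of completely simple
semigroups. Hence a nil-closed pseudovariety is determined by its completely
simple members. Let $\pv H$ be a pseudovariety of groups. It is well known that
$\pv N\vee\pv H$, $\pv K\vee\pv H$, $\pv D\vee\pv H$ and $\Lo H$ consist of the
nilpotent extensions of, respectively, the groups, left groups, right groups
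and completely simple semigroups whose subgroups lie in $\pv H$. In particular,
$S\in\pv K\vee\pv H$ if and only if $eS\in\pv H$ for every idempotent $e$, and
in that case $ef=e$ for all idempotents $e,f$.

\begin{lema}\label{l:list}
Let $\pv Z$ be nil-closed and put $\pv H=\pv Z\cap\pv G$. Either $\pv Z$ is one
of $\pv N\vee\pv H$, $\pv K\vee\pv H$, $\pv D\vee\pv H$, $\Lo H$, or else
$\pv Z$ contains $\pv N$ and the rectangular bands, but omits some completely
simple semigroup with subgroups in $\pv H$.
\end{lema}

\begin{proof}
Suppose that $\pv Z$ omits the two-element left zero semigroup or the
two-element right zero semigroup. Then its completely simple members are
exactly the groups, exactly the left groups, or exactly the right groups over
$\pv H$. Otherwise $\pv Z$ contains the rectangular bands, and it equals
$\Lo H$ if it contains all completely simple semigroups over $\pv H$.
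\end{proof}

\begin{lema}\label{l:K}
If $\pv Z\in\{\pv K\vee\pv H,\Lo H\}$, then
$\pv K\malcev\pv Z=\pv Z=\pv Z\malcev\pv K$. Consequently
$\pv K\malcev(\pv Z\malcev\pv V)=\pv Z\malcev\pv V$ for every $\pv V$.
\end{lema}

\begin{proof}
Let $h\colon S\to T$ be a homomorphism and let $e\in S$ be idempotent. Put
$U=eS$ if $\pv Z=\pv K\vee\pv H$, and $U=eSe$ if $\pv Z=\Lo H$.

Suppose that $T\in\pv Z$ and that the preimages of idempotents lie in $\pv K$.
For $s\in U$ we have $h(s^\omega)=h(e)$, so $s^\omega=es^\omega=e$. Thus $U$ is
a group. The kernel of $h|_U$ lies in $\pv K$, so it is trivial and
$U\in\pv H$.

Suppose instead that $T\in\pv K$ and that $F=h^{-1}(h(e))\in\pv Z$. Then
$eS\subseteq F$, so $eS=eF$, and again $U\in\pv H$.
\end{proof}

\section{Main results and applications}\label{s:main}

\subsection{Interplay with globals and with semidirect products}

The next theorem is proved in Section~\ref{s:global}.

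\begin{teor}\label{t:global}
Let $\pv H$ be any pseudovariety of groups and let
$\pv Z\in\{\pv K\vee\pv H,\pv D\vee\pv H,\Lo H\}$. For every pseudovariety of
semigroups $\pv V$ containing $\pv{Sl}$,
\[
g(\pv Z\malcev\pv V)=\pv Z\malcev g\pv V .
\]
\end{teor}

Let $\pv D_k$ be defined by the identity $yx_1\cdots x_k=x_1\cdots x_k$. The
case $\pv H=\pv I$ of the following consequence is \cite[Theorem~4.3]{CE}.

\begin{teor}\label{t:Dk}
With $\pv Z$ and $\pv V$ as in Theorem~\ref{t:global}, and for every $k\ge1$,
\[
\pv Z\malcev(\pv V*\pv D_k)\subseteq(\pv Z\malcev\pv V)*\pv D_k .
\]
\end{teor}

\begin{proof}
For $w\in X^+$, let $\Phi_k(w)$ be the word over $A=X^{k+1}$ that lists the
successive factors of length $k+1$ of $w$. Given $\mu\colon A^+\to M$, let
$\mu_k(w)$ consist of $\mu\Phi_k(w)$ together with the longest prefix and the
longest suffix of $w$ of length at most $k$. The kernel of $\mu_k$ is a
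congruence, so we view $\mu_k$ as a homomorphism. We use the finite form of
\cite[Theorem~10.6.12]{Al94} (see also~\cite{Str}): if $\pv W$ contains a
nontrivial monoid, then a homomorphism defined on $X^+$ has its image in
$\pv W*\pv D_k$ if and only if it is determined by $\mu_k$ for some
$\pv W$-homomorphism $\mu$. This criterion is left--right symmetric, so we may
assume that $\pv Z\in\{\pv K\vee\pv H,\Lo H\}$.

Let $\psi\colon X^+\to S$ be onto, with $S\in\pv Z\malcev(\pv V*\pv D_k)$.
Choose a $\pv V$-homomorphism $\mu$ such that $\psi$ maps every idempotent
$\mu_k$-class onto a member of $\pv Z$. Let $\Gamma$ be the de Bruijn graph,
with vertex set $X^k$ and edge set $A$. The paths starting at $c$ are the words
$\Phi_k(cw)$ with $w\in X^+$. Let $\varphi$ record the endpoints of such a path
and the element $\psi(w)$. The fibre of $(\varphi,\mu)$ at $c$ and $f$ is
isomorphic to $\psi(Y)$, where
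\[
Y=\{w\in X^+\mid cw\in X^*c,\ \mu\Phi_k(cw)=f\}.
\]
If $w,z\in Y$ and $|w|\ge k$, then $\mu\Phi_k(wz)=\mu\Phi_k(w)f$, and so
$\mu_k(wz)=\mu_k(w^2)$. Every idempotent of $\mu_k(Y)$ is the image of such a
$w$. Hence $\mu_k(Y)\in\pv K$ and $\psi(Y)\in\pv Z\malcev\pv K=\pv Z$. By
Theorem~\ref{t:global}, some $(\pv Z\malcev\pv V)$-homomorphism $\nu$ computes
$\varphi$. Then $\nu_k$ determines $\psi$.
\end{proof}

\subsection{Preservation of locality}

The Fitting hypothesis enters only through the next proposition. For $\Lo H$
and categories it is due to Steinberg~\cite{St10}. The appendix gives one proof
for all three cases.

\begin{prop}\label{p:radical}
Let $\pv H$ be Fitting and let
$\pv Z\in\{\pv K\vee\pv H,\pv D\vee\pv H,\Lo H\}$. Every
$C\in\ell(\pv Z\malcev\pv V)$ has a congruence $\equiv$ such that
$C/{\equiv}\in\ell\pv V$ and every idempotent class of $\equiv$ lies in
$\pv Z$.
\end{prop}

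The negative results involve three monoidal pseudovarieties: the bands $\pv B$,
the left regular bands $\pv{LRB}$ (bands satisfying $xyx=xy$), and the
pseudovariety $\pv O$ of semigroups in which products of idempotents are
idempotent. All three are local. Indeed, every nontrivial pseudovariety of band
monoids is local~\cite{JS}, and a monoid pseudovariety containing $\pv{Sl}$ is
local if and only if the semigroup pseudovariety it generates is
local~\cite{AW}. As for $\pv O$, recall that the \emph{consolidation} of $C$ is
the semigroup formed by the arrows of $C$ and a new zero, which is the value of
all undefined products. It is divided by $C$, and it lies in $\pv O$ if
$C\in\ell\pv O$.

The following theorem is proved in Section~\ref{s:examples}.

\begin{teor}\label{t:examples}
Let $\pv Z$ be a pseudovariety of semigroups.
\begin{enumerate}
\item If $\pv H\subseteq\pv Z\subseteq\Lo H$ for a pseudovariety of groups
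$\pv H$ that is not Fitting, then $\pv Z\malcev\pv O$ is not local.
\item If $\pv N\subseteq\pv Z\subseteq\pv N\vee\pv G$, then
$\pv Z\malcev\pv{LRB}$ is not local.
\item If $\pv Z$ contains $\pv N$, the rectangular bands and a group $G$, but
omits some completely simple semigroup with maximal subgroup $G$, then
$\pv Z\malcev\pv B$ is not local.
\end{enumerate}
\end{teor}

\begin{teor}\label{t:main}
For a nil-closed pseudovariety $\pv Z$, the following are equivalent:
\begin{enumerate}
\item $\pv Z\malcev\pv V$ is local for every local pseudovariety of semigroups
$\pv V$ containing $\pv{Sl}$;
\item $\pv Z\malcev\pv O$, $\pv Z\malcev\pv{LRB}$ and $\pv Z\malcev\pv B$ are
local;
\item $\pv Z$ is $\pv K\vee\pv H$, $\pv D\vee\pv H$ or $\Lo H$ for some Fitting
pseudovariety $\pv H$.
\end{enumerate}
\end{teor}

\begin{proof}
Clearly (1) implies (2). By Lemma~\ref{l:list} and Theorem~\ref{t:examples},
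(2) implies (3). Assume (3), let $\pv V\supseteq\pv{Sl}$ be local, and let
$\varphi$ be a presentation of $C\in\ell(\pv Z\malcev\pv V)$. Take $\equiv$
from Proposition~\ref{p:radical}. Since $C/{\equiv}\in g\pv V$, some
$\pv V$-homomorphism $\mu$ computes the induced presentation of $C/{\equiv}$.
Each nonempty fibre of $(\varphi,\mu)$ is a subsemigroup of a single class,
which must be idempotent. Hence
$C\in\pv Z\malcev g\pv V=g(\pv Z\malcev\pv V)$, by Theorem~\ref{t:global}.
\end{proof}

\begin{teor}\label{t:monoids}
Let $\pv Z$ be nil-closed. The monoid pseudovariety $\pv Z\malcev\pv V$ is local
for every local pseudovariety of monoids $\pv V$ if and only if $\pv Z$
satisfies condition~{\rm(3)} of Theorem~\ref{t:main}.
\end{teor}

\begin{proof}
A monoid pseudovariety contained in $\pv G$ is local if and only if it is
nontrivial~\cite{Ti}. If $\pv V$ is such a pseudovariety, then
$\pv V\subseteq\pv Z\malcev\pv V\subseteq\pv G$, because the monoids in $\Lo G$
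are groups. So only the case $\pv V\supseteq\pv{Sl}$ matters. In that case,
passing to the generated semigroup pseudovariety commutes with
$\pv Z\malcev(\_)$ \cite[Proposition~2.2]{CE}, and it preserves and reflects
locality~\cite{AW}. Now apply Theorem~\ref{t:main}.
\end{proof}

For instance, the nilpotent groups form a Fitting pseudovariety
$\pv G_{\mathrm{nil}}$ that is not extension-closed. So
$\Lo G_{\mathrm{nil}}\malcev\pv V$ and
$(\pv K\vee\pv G_{\mathrm{nil}})\malcev\pv V$ are local for every local
$\pv V\in[\pv{Sl},\pv{DS}]$, a case outside the hypotheses of~\cite{St10}
and~\cite{CE}.

\section{Proof of Theorem~\ref{t:global}}\label{s:global}

Lemma~\ref{l:easy} gives one inclusion. For the other, we may assume by duality
that $\pv Z\in\{\pv K\vee\pv H,\Lo H\}$. Put $\pv W=\pv Z\malcev\pv V$. Let
$\varphi\colon\Gamma^+\to C$ be a presentation and let $\mu\colon A^+\to M$ be
a $\pv V$-homomorphism such that the fibres of $(\varphi,\mu)$ lie in $\pv Z$.
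We must find a $\pv W$-homomorphism computing $\varphi$.

\subsection{Reductions}

If $\pv V\nsubseteq\pv{DS}$, the consolidation argument of~\cite{Ti,St10}
applies. In this case $\pv V$ contains the five-element Brandt semigroup, and
hence every aperiodic Brandt semigroup~\cite{RS}. So there is a
$\pv V$-homomorphism $\beta$ that sends each path to its pair of endpoints and
every other word to $0$. Let $\nu$ be the homomorphism from $A^+$ to the
consolidation of $C$ that extends $\varphi$. It computes $\varphi$. It maps
each idempotent class of $\mu\times\beta$ either to $\{0\}$ or onto a fibre, so
its image lies in $\pv W$.

From now on $\pv{Sl}\subseteq\pv V\subseteq\pv{DS}$. We argue by induction on
$|A|$, the case of no edges being vacuous. We may assume that $\Gamma$ has no
isolated vertices, and that $\mu$ is onto and determines the content. Replacing
$\varphi$ by $u\mapsto(\varphi(u),\mu(u))$ leaves the fibres unchanged up to
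isomorphism. We may therefore assume that $\mu(u)$ depends only on the arrow
$x=\varphi(u)$, and we denote it also by $\mu(x)$.

Call a word \emph{full} if its content is $A$. Apply the induction hypothesis
to each graph obtained by deleting one edge, extend the resulting homomorphisms
arbitrarily to $A^+$, and take their product with $\mu$. This yields a
$\pv W$-homomorphism $\nu$ that determines $\mu$ and satisfies
\begin{equation}\label{e:ind}
\nu(u)=\nu(v)\implies\varphi(u)=\varphi(v)
\quad\text{for coterminal paths $u,v$ that are not full.}
\end{equation}

\subsection{Full idempotents}

An idempotent of $C$ is \emph{full} if it is the value of a full loop. For such
an idempotent $e$, put $N_e=\{g\in eCe\mid\mu(g)=\mu(e)\}$.

\begin{lema}\label{l:orbit}
Let $e$ be a full idempotent.
\begin{enumerate}
\item The monoid $eCe$ is a group, and $N_e\in\pv H$.
\item For every $x\in eC$ there is $y\in Ce$ with $xy=e$, and dually. In
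particular, $N_e$ acts freely on the left of $eC$.
\item Let $x,x'\in eC$ be coterminal, with $\mu(x)=\mu(x')$. If $x'\in Cx$, or
if $\pv Z=\pv K\vee\pv H$, then $x'\in N_ex$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) In a member of $\pv{DS}$, the elements $\mathcal J$-above a given
idempotent form a subsemigroup. All generators of $M$ are $\mathcal J$-above
$\mu(e)$, so $\mu(e)$ lies in the minimal ideal and $\mu(e)M\mu(e)$ is a group.
Hence, for $g\in eCe$, the idempotents $e$ and $g^\omega=eg^\omega e$ lie in
one fibre. That fibre is in $\Lo H$, so $g^\omega=e$. The subgroup $N_e$ is
contained in the same fibre.

(2) As there is a full loop, $\Gamma$ is strongly connected. So $xze$ is
defined for some arrow $z$, and we take $y=ze(xze)^{-1}$.

(3) Take $y$ as in (2). Then $g=x'y\in N_e$. If $x'=zx$, then
$gx=zxyx=x'$. Suppose that $\pv Z=\pv K\vee\pv H$. Replacing $x'$ by
$g^{-1}x'$, we may assume that $x'y=e$. Then $yx$ and $yx'$ are idempotents of
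one fibre, so $yx'=(yx')(yx)=yx$. Multiplying on the left by $x$ gives $x'=x$.
\end{proof}

By Ramsey's theorem, there is $n\ge1$ such that every path that is a product of
$n$ full paths has a full factor whose value is idempotent. Call these products
\emph{long}. The value of a long path $s$ thus has the form $x_1ex_2$, with $e$
a full idempotent. If $ps$ is a path, Lemma~\ref{l:orbit}(2) gives $y$ with
$y\varphi(p)x_1e=e$, and then $\varphi(s)=x_1y\varphi(ps)$. Therefore
\begin{equation}\label{e:long}
\varphi(s)\in C\varphi(ps)\quad\text{whenever $ps$ is a path and $s$ is long.}
\end{equation}

\subsection{The action on $eC$}

\begin{prop}\label{p:action}
For every full idempotent $e$ there is a $\pv W$-homomorphism $\theta_e$ with
the following property. If $u,v$ are coterminal paths with
$\theta_e(u)=\theta_e(v)$, then $x\varphi(u)=x\varphi(v)$ for every $x\in eC$
ending at their origin.
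\end{prop}

Write $N=N_e$. In both cases $\theta=\theta_e$ will be the transition
homomorphism of a complete deterministic automaton over $A$, which introduces
coordinates on $eC$ in the manner of the Sch\"utzenberger representation. The
state set has the form $N\times Q$, and each word acts by a map of the form
$(g,\rho)\mapsto(g\,\gamma(\rho),\rho')$, where $\rho'$ does not depend on $g$.
We use the following evident fact.
\begin{itemize}
\item[$(*)$] If $Q_0\subseteq Q$, a semigroup of such maps on $N\times Q_0$,
all of which fix the second component, embeds in $N^{Q_0}$. It is therefore a
group in $\pv H$.
\end{itemize}

\begin{proof}[The case of $\pv K\vee\pv H$]
For $m\in M$ and a vertex $c$, choose an arrow $r(m,c)\in eC$ that ends at $c$
and has $\mu$-value $m$, if there is one. By Lemma~\ref{l:orbit}, every such
arrow equals $g\,r(m,c)$ for a unique $g\in N$. For an edge $a\colon c\to d$,
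define $\gamma(m,a)\in N$ by
\[
r(m,c)\varphi(a)=\gamma(m,a)\,r(m\mu(a),d)
\]
if $r(m,c)$ exists, and put $\gamma(m,a)=e$ otherwise. Let $A$ act on
$N\times M$ by $(g,m)\cdot a=(g\gamma(m,a),m\mu(a))$. If $u$ is a path from $c$
to $d$, and $(g,m)\cdot u=(g',m')$, then $g\,r(m,c)\varphi(u)=g'r(m',d)$
whenever $r(m,c)$ exists. So $\theta$ has the stated property.

Let $f\in M$ be idempotent, and let $\varepsilon$ be an idempotent of
$S=\theta(\mu^{-1}(f))$. The image of $\varepsilon$ is $N\times Mf$. On this
set $\varepsilon S$ acts faithfully and fixes the second component. By $(*)$,
$\varepsilon S\in\pv H$. Hence $S\in\pv K\vee\pv H$, and
$\theta(A^+)\in\pv W$.
\end{proof}

\begin{proof}[The case of $\Lo H$]
\emph{Step 1: cutting words into blocks.}
Let $\Pi$ be the set of linear orderings of $A$. A letter acts on an ordering
by moving itself to the last place. The action of a word depends only on its
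content and on the order of the last occurrences of its letters, that is, on
its value in the free right regular band. This band lies in
$\pv D\malcev\pv{Sl}\subseteq\pv W$, so we may assume that $\nu$ determines the
action on $\Pi$.

When a word is read from a given ordering, an occurrence of a letter is a
\emph{cut} if that letter is in the first place just before it is read. A
\emph{block} is a factor that runs from just after one cut (or from the start
of the word) up to and including the next cut. A letter in the first place
stays there until it is read. So a block has the form $wa$ with
$a\notin c(w)$, and its \emph{type} is
$(\nu(w),a)\in\Sigma=\nu(A^*)\times A$. We note two facts.
\begin{itemize}
\item[(a)] A factor that is not full contains fewer than $|A|$ cuts. Indeed, a
missing letter advances one place at each cut and never moves back.
\item[(b)] A full factor contains a cut, and the ordering reached after it does
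not depend on the ordering before it.
\end{itemize}

\emph{Step 2: labels.}
Put $k=n|A|+1$ and $\Lambda=M\times\Sigma^k$. Fix $\pi_0\in\Pi$ and a full loop
$q$ with $\varphi(q)=e$. A path $p$ is \emph{complete} if it begins with $q$
and, when read from $\pi_0$, it is a product of at least $k$ blocks. Its
\emph{label} $\lambda(p)\in\Lambda$ consists of $\mu(p)$ and the types of its
last $k$ blocks.

Let $p,p'$ be complete paths with the same label, and let $s,s'$ be the
products of their last $k-1$ blocks. Corresponding blocks of $s$ and $s'$ have
the same type and are preceded by the same edge. So $\varphi(s)=\varphi(s')$
by~\eqref{e:ind}. By (a), the path $s$ is long, and~\eqref{e:long} gives
$\varphi(p')\in C\varphi(s)\subseteq C\varphi(p)$. By Lemma~\ref{l:orbit}(3),
$\varphi(p)$ and $\varphi(p')$ lie in the same $N$-orbit. For each $\lambda$
that is the label of a complete path, choose $r(\lambda)$ in this orbit.

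For $\lambda=(m;\beta_1,\dots,\beta_k)\in\Lambda$ and
$\beta=(\nu(w),a)\in\Sigma$, put
\[
\lambda\beta=(m\mu(wa);\beta_2,\dots,\beta_k,\beta).
\]
Suppose that some complete path with label $\lambda$ can be prolonged, as a
path, by one block $wa$ of type $\beta$. The longer path is complete and has
label $\lambda\beta$. By~\eqref{e:ind}, $\varphi(wa)$ depends only on $\lambda$
and $\beta$. So there is a unique $\gamma(\lambda,\beta)\in N$ such that
\[
r(\lambda)\varphi(wa)=\gamma(\lambda,\beta)\,r(\lambda\beta).
\]
For all other pairs, put $\gamma(\lambda,\beta)=e$.

\emph{Step 3: the automaton.}
Let $A$ act on $N\times\Lambda\times\Pi\times\nu(A^*)$ by
\[
(g,\lambda,\pi,t)\cdot a=
\begin{cases}
(g\gamma(\lambda,\beta),\,\lambda\beta,\,\pi a,\,1)
 &\text{if $a$ is first in $\pi$, where $\beta=(t,a)$,}\\
(g,\,\lambda,\,\pi a,\,t\nu(a))&\text{otherwise.}
\end{cases}
\]
Let $p$ be a path with a complete prefix. Write $p=p'w$, where $p'$ is the
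longest such prefix, and write $\varphi(p')=g\,r(\lambda(p'))$. Associate with
$p$ the state $[p]=(g,\lambda(p'),\pi_0p,\nu(w))$. By construction,
$[pa]=[p]\cdot a$ whenever $pa$ is a path. The word $w$ contains no cut, so it
is not full. Hence, by~\eqref{e:ind}, the state $[p]$ and the terminal vertex
of $p$ determine $\varphi(p)$.

By (b), every path beginning with $q^{k+1}$ has a complete prefix. Every
$x\in eC$ is the value of such a path $p$. If $u,v$ are as in the proposition,
then $[pu]=[pv]$, and so $x\varphi(u)=x\varphi(v)$.

\emph{Step 4: the transition semigroup lies in $\pv W$.}
We use the homomorphisms $\nu^{(j)}$ of Lemma~\ref{l:expansion} below, whose
proof is independent of this one. We claim that if $u$ has at most $j$ cuts
when read from some state, and $\nu^{(j)}(u)=\nu^{(j)}(v)$, then $u$ and $v$
act alike on that state. Let $a$ be the first letter of its ordering. If
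$a\notin c(u)=c(v)$, neither word has a cut, and the action is determined by
$\nu$. Otherwise, factor $u=u_0au_1$ and $v=v_0av_1$ at the first occurrence of
$a$. Since $\nu(u_0)=\nu(v_0)$, the words $u_0a$ and $v_0a$ lead to the same
state, and induction on $j$ applies to $u_1$ and $v_1$. This proves the claim.
By (a), it follows that $\nu^{(|A|)}$ determines $\theta$ on the words that are
not full.

Since $\nu^{(|A|)}$ is a $\pv W$-homomorphism, there is a $\pv V$-homomorphism
$\mu'$, determining $\mu$, such that $\nu^{(|A|)}(Y)\in\Lo H$ for every
idempotent class $Y$ of $\mu'$. It suffices to prove that $S=\theta(Y)$ lies in
$\Lo H$ for each such $Y$. The words of $Y$ all have the same content. If they
are not full, then $S$ is a quotient of $\nu^{(|A|)}(Y)$, and we are done.

Suppose that they are full. Let $\varepsilon=\theta(y)$ be idempotent, with
$y\in Y$, and put $w=y^{k+2}$. By (b), the cuts of $w$ that come after the
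first copy of $y$ do not depend on the initial state, and there are at least
$k+1$ of them. So, after $w$ is read, the components in $\Sigma^k$, $\Pi$ and
$\nu(A^*)$ do not depend on the initial state. Let $w^-$ be the prefix of $w$
ending with its last cut. For $z\in Y$ we have $\mu(wzw^-)=\mu(w^-)$, because
$w^-$ begins with $y$ and $\mu$ is constant on the semigroup $Y$. Consider a
state with $M$-component $m$ and last component $\nu(w_0)$. Both $w$ and $wzw$
lead from it to states with $M$-component $m\mu(w_0w^-)$.

Thus, on the image of $\varepsilon=\theta(w)$, the elements of
$\varepsilon S\varepsilon$ change only the $N$-component. They act faithfully
on that image, so $\varepsilon S\varepsilon\in\pv H$ by $(*)$.
\end{proof}

\subsection{Left basic factorizations}

The next lemma is a finite form of the known uniqueness of left basic
factorizations (cf.~\cite{Al96} and \cite[Section~6.2]{CE}).

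\begin{lema}\label{l:expansion}
Let $\kappa$ be a $\pv W$-homomorphism that determines the content. There are
$\pv W$-homomorphisms $\kappa=\kappa^{(0)},\kappa^{(1)},\dots$, each
determining the previous one, with the following property. If $j\ge1$ and
$\kappa^{(j)}(u_0au_1)=\kappa^{(j)}(v_0av_1)$, where the letter $a$ occurs in
neither $u_0$ nor $v_0$, then $\kappa^{(j-1)}(u_i)=\kappa^{(j-1)}(v_i)$ for
$i=0,1$.
\end{lema}

\begin{proof}
It is enough to construct $\kappa^{(1)}$. Let $\kappa^{(1)}(u)$ record
$\kappa(u)$ and, for each $a\in c(u)$, the $\kappa$-values of the parts of $u$
before and after the first $a$. This defines a congruence of finite index. If
$u,v,w$ have the same idempotent $\kappa$-value, then they have the same
content, and $\kappa^{(1)}(uvw)=\kappa^{(1)}(uv)$. So the image of
$\kappa^{(1)}$ lies in $\pv K\malcev\pv W$, which is $\pv W$ by
Lemma~\ref{l:K}.
\end{proof}

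\begin{proof}[End of the proof of Theorem~\ref{t:global}]
Let $\kappa$ be the product of $\nu$ and all the $\theta_e$. We show that
$\kappa^{(n)}$ computes $\varphi$. Let $u,v$ be coterminal paths with
$\kappa^{(n)}(u)=\kappa^{(n)}(v)$. If they are not full, then~\eqref{e:ind}
applies. Otherwise, let $a$ be the letter whose first occurrence in $u$ comes
last, and factor $u=u_0au_1$ and $v=v_0av_1$ at the first $a$. The path $u_0a$
is full. By Lemma~\ref{l:expansion} and~\eqref{e:ind},
\[
\varphi(u_0a)=\varphi(v_0a)\quad\text{and}\quad
\kappa^{(n-1)}(u_1)=\kappa^{(n-1)}(v_1).
\]
Repeat this with the coterminal paths $u_1,v_1$, for at most $n$ steps in all.
If at some stage the remainders are not full, then~\eqref{e:ind} gives
$\varphi(u)=\varphi(v)$. If not, we obtain $u=pu'$ and $v=p'v'$, where $p$ is
long, $\varphi(p)=\varphi(p')$ and $\kappa(u')=\kappa(v')$. Write
$\varphi(p)=x_1ex_2$ with $e$ a full idempotent. Proposition~\ref{p:action}
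gives $ex_2\varphi(u')=ex_2\varphi(v')$, and so $\varphi(u)=\varphi(v)$.
\end{proof}

\section{Proof of Theorem~\ref{t:examples}}\label{s:examples}

In each case we construct a semigroupoid $C$ that lies in $\ell\pv W$ but not
in $g\pv W$, where $\pv W$ is the Mal'cev product in question. The local
semigroup of $C$ at the vertex $i$ is denoted by $C_i$.

\subsection{Pseudovarieties of groups that are not Fitting}

Let $G=N_1N_2\notin\pv H$, where $N_1,N_2\in\pv H$ are normal in $G$. The
semigroupoid $C$ has vertices $1$ and $2$. The arrows from $i$ to $j$ are the
triples $(x,g,y)_{ij}$ with $x\in N_i$, $g\in G$ and $y\in N_j$. The product is
\[
(x,g,y)_{ij}(x',g',y')_{jl}=(x,\,gP(y,x')g',\,y')_{il},
\]
where $P(y,x')=y$ if $x'=y$, and $P(y,x')=1$ otherwise. Reducing the middle
coordinate modulo $N_i$ maps $C_i$ onto a rectangular group, and the preimage
of each idempotent is isomorphic to $N_i$. Hence
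$C_i\in\pv H\malcev\pv O\subseteq\pv Z\malcev\pv O$.

Suppose that $C\in g(\pv Z\malcev\pv O)$. Take $\varphi$ and $\mu$ as in
Lemma~\ref{l:easy}, and let $T$ be the semigroupoid of all pairs
$(\varphi(u),\mu(u))$. We write $\mu$ also for the second projection of $T$.
Identify $G$ with the group of arrows $(1,g,1)_{11}$, and apply
Lemma~\ref{l:lift} to $T_1$ to obtain $\varepsilon$, $\widetilde G$ and $N$.

Fix $i\in\{1,2\}$ and $h\in N_i$. Lift $(1,1,1)_{1i}$ and $(1,1,1)_{i1}$ to
arrows $\xi_0$ and $\eta_0$ of $T$. Then
\[
\xi=\varepsilon\xi_0\quad\text{and}\quad
\eta=\eta_0\varepsilon(\varepsilon\xi_0\eta_0\varepsilon)^{-1},
\]
with the inverse taken in $\widetilde G$, are lifts of the same arrows, and
$\xi\eta=\varepsilon$. In particular $\eta\xi$ is idempotent. Lift the
idempotent $(h,h^{-1},h)_{ii}$ to an idempotent $\delta$. The element
$\zeta=\xi\delta\eta$ of $\widetilde G$ lies over $h^{-1}$. As $\mu$ takes its
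values in a member of $\pv O$, the element $\mu(\eta\xi\delta)$ is idempotent,
and so
\[
\mu(\zeta^2)=\mu\bigl(\xi(\eta\xi\delta)^2\eta\bigr)
=\mu\bigl(\xi(\eta\xi\delta)\eta\bigr)=\mu(\zeta).
\]
Therefore $\mu(\zeta)=\mu(\varepsilon)$, whence $h\in N$. It follows that
$G=N\in\pv H$, a contradiction. This proves (1).

\subsection{The interval $[\pv N,\pv N\vee\pv G]$}

The example is in the spirit of Knast's~\cite{Kn}. Let $\Gamma$ have vertices
$1,2$ and edges
\[
a,b\colon1\to2,\qquad a',b'\colon2\to1,\qquad t\colon2\to2 .
\]
Let $L$ be the set of loops at $1$ that belong to
$\{a,a',t\}^*\,bt\,\{b,b',t\}^*$. Call coterminal paths $u,v$
\emph{equivalent} if $puq\in L\Leftrightarrow pvq\in L$ for all possibly empty
paths $p,q$. As $L$ is rational, the quotient $C$ of $\Gamma^+$ by this
congruence is finite.

Every loop at a vertex factors uniquely into first-return loops. We sort these
into finitely many \emph{kinds}:
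\begin{align*}
\text{at }1:&\quad at^*a',\quad bt^+b',\quad bb',\quad at^*b'\cup bt^*a';\\
\text{at }2:&\quad t,\quad a'a,\quad b'b,\quad \{a'b,\,b'a\}.
\end{align*}
Let $h(u)$ list the kinds that occur in the loop $u$, in order of first
appearance. At each vertex, $h$ is a homomorphism into a finite left regular
band. We claim that, when $h(u_1)=h(u_2)$, the equivalence class of $u=u_1u_2$
depends only on this common value.

If $u_1$ contains a letter of $\{a,a'\}$ and a letter of $\{b,b'\}$, then so
does $u_2$, and $u$ is not a factor of any word of $L$. All such loops at a
given vertex are equivalent. The remaining cases are read off from $L$:
\begin{itemize}
\item at $1$, all loops in $(at^*a')^+$ are equivalent, and the class of a loop
in $(bt^*b')^+$ depends only on its first kind;
\item at $2$, all loops in $t^+$ are equivalent, and so are all loops in
$\{t,a'a\}^+\setminus t^+$, while the class of a loop in
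$\{t,b'b\}^+\setminus t^+$ depends only on its first kind.
\end{itemize}
This proves the claim. So $h$ induces a relational morphism on $C_i$ under
which the preimage of each element is a null semigroup. Hence
$C\in\ell(\pv N\malcev\pv{LRB})\subseteq\ell(\pv Z\malcev\pv{LRB})$.

Let $\nu$ be any $(\pv Z\malcev\pv{LRB})$-homomorphism. A nonempty member of
$\pv N\vee\pv G$ has only one idempotent. So, by~\eqref{e:malcev}, we have
$\nu(u)^\omega=\nu(v)^\omega$ whenever the words $u$ and $v$ have the same
letters in the same order of first appearance. Put
\[
x=\nu(ata')^\omega,\quad y=\nu(btb')^\omega,\quad
y'=\nu(bb'btb')^\omega,\quad z=\nu(t)^\omega .
\]
For $e\in\{x,y,y'\}$ we have $e=(ez)^\omega$, and hence $ez=e$. It follows that
$zy$ and $zy'$ are idempotent. Both are values of words whose letters first
appear in the order $t,b,b'$, so $zy=zy'$. Therefore
\[
xy=xzy=xzy'=xy'.
\]
But for every $j\ge1$ the loop $(ata')^j(btb')^j$ belongs to $L$, and the loop
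$(ata')^j(bb'btb')^j$ does not. So $\nu$ does not compute the presentation of
$C$. This proves (2).

\subsection{Pseudovarieties containing the rectangular bands}

Let $S\notin\pv Z$ be a Rees matrix semigroup over $G$. For $r$ large enough
and $X=\{1,2\}^r$, there is a surjective map $F\colon X\times X\to G$ having
the sandwich matrix of $S$ as a submatrix. The Rees matrix semigroup
$R=\mathcal M(G;X,X;F)$ contains $S$, so $R\notin\pv Z$. Put $m=2r$ and extend
$F$ arbitrarily to $\{0,1,2\}^m$.

Let $\Gamma$ have vertices $1,\dots,m$ and edges $t_i\colon i\to i$ and
$a_i\colon i\to i+1$, with indices modulo $m$. Let $\overline w$ be obtained
from the path $w$ by replacing each maximal factor $t_i^j$ with
$t_i^{\min(j,2)}$. If $a_m\notin c(w)$, put $\varphi(w)=\overline w$. Otherwise
write $w=w_0a_mw_1\cdots a_mw_l$, displaying all occurrences of $a_m$, and put
\[
\varphi(w)=\bigl(\overline{w_0},\
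F(\overline{w_1})\cdots F(\overline{w_{l-1}}),\ \overline{w_l}\bigr).
\]
Here each inner factor has the form $t_1^{j_1}a_1\cdots a_{m-1}t_m^{j_m}$ and
is identified with $(j_1,\dots,j_m)$. This defines a presentation of a finite
semigroupoid $C$.

Fix a vertex $i$. The first-return loops at $i$ are $t_i$ and the
\emph{rounds}, which go once around the cycle and so contain $a_m$ exactly
once. For a loop $w$ at $i$, let $h(w)$ record the first and last first-return
loops of $\overline w$, and also its first and last rounds, if it has any. Then
$h$ is a homomorphism into a finite band. Let $Y$ be a class of $h$. If its
members have no rounds, then $\varphi(Y)=\{t_i,t_i^2\}$ is nilpotent.

Otherwise, for $w\in Y$, let $j$ and $k$ be the exponents of $t_i$ before the
first round and after the last round of $\overline w$. These two rounds are
constant on $Y$. So $\varphi(w)$ amounts to a triple $(j,g,k)$ with $g\in G$,
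and these triples multiply by the rule
\[
(j,g,k)(j',g',k')=\bigl(j,\ g\,Q(\min(k+j',2))\,g',\ k'\bigr)
\]
for a fixed map $Q\colon\{0,1,2\}\to G$. On $Y$, the exponent $j$ is always $0$
or always positive, and the same holds for $k$. Hence $\varphi(Y)$ embeds in a
Rees matrix semigroup over $G$ whose matrix has one row, has one column, or is
constant. Such a semigroup is the direct product of $G$ and a rectangular band,
so it lies in $\pv Z$. Thus $C\in\ell(\pv Z\malcev\pv B)$.

Now let $\mu$ be any $\pv B$-homomorphism. The loops
\[
t_{r+1}^{x_1}a_{r+1}\cdots t_m^{x_r}a_m\,t_1^{y_1}a_1\cdots t_r^{y_r}a_r
\qquad(x,y\in X)
\]
at $r+1$ all have the same image under $\mu$. Their values in $C$ multiply as
the elements $(x,1,y)$ of $R$, and these generate $R$ because $F$ is onto. So
some fibre of $(\varphi,\mu)$ contains a copy of $R$. By Lemma~\ref{l:easy},
$C\notin g(\pv Z\malcev\pv B)$. This proves (3).\qed

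\appendix

\section{Proof of Proposition~\ref{p:radical}}

The congruence below is a version of the radical congruences of Rhodes and
Tilson (see \cite[Section~4.6]{RS} and~\cite{St10}). By duality, assume that
$\pv Z\in\{\pv K\vee\pv H,\Lo H\}$. For an idempotent $e$ of $C$, let $G_e$ be
the group of units of $eCe$. Since $\pv H$ is Fitting, $G_e$ has a largest
normal subgroup $\Rad(e)$ belonging to $\pv H$.

For coterminal arrows $s,t$, write $s\equiv t$ if the following holds. Whenever
$e$ is idempotent, $x\in eC$, $y\in Ce$, and one of $xsy$, $xty$ lies in $G_e$,
then
\begin{equation}\label{e:rad}
\begin{aligned}
\Rad(e)\,xsy&=\Rad(e)\,xty&&\text{if }\pv Z=\Lo H,\\
\Rad(e)\,xs&=\Rad(e)\,xt&&\text{if }\pv Z=\pv K\vee\pv H.
\end{aligned}
\end{equation}
Either equality forces both $xsy$ and $xty$ into $G_e$, so $\equiv$ is
transitive. It is compatible with multiplication, because extra factors can be
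absorbed into $x$ and $y$.

Let $S$ be an idempotent class and let $e\in S$ be idempotent. For $s\in S$,
apply~\eqref{e:rad} to $s\equiv e$ with $x=y=e$. This gives
$eSe\subseteq\Rad(e)$ in the first case and $eS\subseteq\Rad(e)$ in the second.
Hence $S\in\pv Z$.

Fix a vertex $c$ and a relational morphism $T\subseteq C_c\times M$, with
$M\in\pv V$, under which the preimages of idempotents lie in $\pv Z$. We show
that $(s,m),(t,m)\in T$ implies $s\equiv t$. It follows that $C_c/{\equiv}$
divides $M$, which completes the proof.

By symmetry, suppose that $xsy\in G_e$. Replacing $y$ by $y(xsy)^{-1}$ does not
affect~\eqref{e:rad}, so we may assume that $xsy=e$. Put $a=yxs$ and $b=yxt$.
Then $a^2=a$ and $ab=b$. Since $yx\in C_c$, there is $m'\in M$ related to both
$a$ and $b$. So $a$ and $b$ are both related to the idempotent $(m')^\omega$,
and they lie in a common subsemigroup $S\in\pv Z$. In particular,
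$aba\in G_a$.

Apply Lemma~\ref{l:lift} to $G_a$. The elements $\varepsilon(a,m')\varepsilon$
and $\varepsilon(b,m')\varepsilon$ have first coordinates $a$ and $aba$, and
equal second coordinates. Hence $aba\in\Rad(a)$. The map $g\mapsto ygxs$ is an
isomorphism $eCe\to aCa$, with inverse $g\mapsto xsgy$, and it sends $xty$ to
$aba$. Therefore $xty\in\Rad(e)$, which is~\eqref{e:rad} for $\Lo H$.

If $\pv Z=\pv K\vee\pv H$, then $aS$ is a group with identity $a$, so
$b=ab=aba$. Multiplying on the left by $xs$ gives
$xt=(xty)xs\in\Rad(e)\,xs$, which is~\eqref{e:rad} in this case.\qed

\end{document}
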